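\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\join}[3]{\langle #1,\,#2,\,#3\rangle}

\title{Hardness of Approximate Diameter in Undirected Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single breadth-first search approximates the diameter of a graph within a factor of $2$. Dalirrooyfard, Li and Vassilevska Williams [FOCS'21] showed that improving on this factor is hard even in unweighted, undirected graphs: under the Strong Exponential Time Hypothesis (SETH), for every integer $k\ge 2$ and every $\eps>0$, a $(2-\frac1k-\eps)$-approximation takes $m^{1+1/(k-1)-o(1)}$ time on graphs with $m$ edges.

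We give a short, self-contained proof of their theorem for all $k$. The vertices of our graph are small binary trees, and one rule generates all of its edges: the tree obtained by trimming a larger tree on the left is adjacent to the tree obtained by trimming it on the right. Short paths are given by an explicit formula, and the distance lower bound follows by tracking one lowest common ancestor. Neither argument needs a case analysis.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{diameter} $D$ of a graph is the maximum distance between two of its vertices. An \emph{$\alpha$-approximation} of $D$ is a number $\hat D$ with $D/\alpha\le \hat D\le D$. In an unweighted, undirected graph with $m$ edges, breadth-first search from every vertex finds $D$ in $O(m^2)$ time, and a search from one vertex gives a $2$-approximation in $O(m)$ time. Between these extremes are a $3/2$-approximation in $\tilde O(m^{3/2})$ time \cite{RV13,CLR14} and the scheme of Cairo, Grossi and Rizzi \cite{CGR16}, whose ratio tends to $2$ as its running time tends to linear. See \cite{KRQV26} for recent algorithms.

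The known lower bounds come from reductions from $k$-Orthogonal Vectors ($k$-OV), which is hard under the Strong Exponential Time Hypothesis (SETH) \cite{IPZ01,Wil05}. They produce sparse graphs whose diameter is either at most $k$ or at least $2k-1$. For undirected graphs, Roditty and Vassilevska Williams \cite{RV13} handled $k=2$. Backurs, Roditty, Segal, Vassilevska Williams and Wein \cite{BRSVW18} handled $k=3$ with edge weights, Li \cite{Li21} removed the weights, and Bonnet \cite{Bon21} handled $k=4$. For directed graphs, all $k$ were settled by Li \cite{Li21} and, independently, by Dalirrooyfard and Wein \cite{DW21}. Dalirrooyfard, Li and Vassilevska Williams then obtained the whole tradeoff in undirected graphs.

\begin{theorem}[\cite{DLV21}]
\label{thm:main}
Fix an integer $k\ge 2$ and reals $\eps,\delta>0$. If SETH holds, then no algorithm computes a $(2-\frac1k-\eps)$-approximation of the diameter of unweighted, undirected $m$-edge graphs in time $O(m^{1+1/(k-1)-\delta})$.
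\end{theorem}

This paper gives a simpler proof of Theorem~\ref{thm:main}. As in \cite{DLV21}, the substance is an unconditional reduction.

\begin{theorem}
\label{thm:reduction}
Fix $k\ge 2$. Given a $k$-OV instance with $n$ vectors of dimension $d$, one can deterministically build an unweighted, undirected graph $G$ in time $O(n^{k-1}\poly(d))$ such that:
\begin{itemize}
\item (No case) if the instance has no solution, the diameter of $G$ is at most $k$;
\item (Yes case) if the instance has a solution, the diameter of $G$ is at least $2k-1$.
\end{itemize}
\end{theorem}

The graph has at least $n^{k-1}$ vertices, so for $d=n^{o(1)}$ it is as sparse as the graph of \cite{DLV21}: its number of edges is almost linear in its number of vertices. Theorem~\ref{thm:reduction} also yields the conclusion of Theorem~\ref{thm:main} from the weaker assumption that $k$-OV has no $O(n^{k-\delta}\poly(d))$-time algorithm for any $\delta>0$.\footnote{Refutations of several fine-grained hypotheses, including new algorithms for CNF formulas of bounded width, were announced in October 2026; see the introduction of \cite{Chu26}. We neither use nor assess these announcements. Theorem~\ref{thm:reduction} holds in every dimension $d$, whatever the status of SETH.}

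\paragraph{Comparison with earlier work.}
The only previous proof for all $k$ that we know of is that of \cite{DLV21}; our comparison refers to its arXiv text. There, a vertex is an ordered star whose nodes hold stacks of vectors. Every edge of the star carries about $k$ arrays of coordinates, and a table specifies which stacks each array constrains. The center must hold about half of the content, so a flip operation is needed to move the center. Edges of weight zero account for flips and relabelings. The No case depends on the parity of $k$, and the Yes case has three cases.

We keep several ideas of \cite{DLV21}. Vertices are bounded-size arrangements of stacks, a primitive that is implicit already in \cite{BRSVW18}. A step inserts one item and deletes one, passing through a larger object that must itself be legal. Up to colors, we use the same two far-apart vertices. Our final contradiction, in which a long-lived constraint meets some of the orthogonal vectors when it is created and the others when it is destroyed, is modeled on Case~2 of their Yes case. Our edge rule is a tree analogue of the shift rule of de Bruijn graphs \cite{dB46}.

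The simplification comes from three changes.
\begin{enumerate}
\item We replace the star by a \emph{binary tree} in which each internal node constrains exactly the vectors below it. Any two such trees can be joined under a new root. This removes the center, the flips, the relabelings, the table and the parity distinction. In the Yes case, the constraint to track is just a lowest common ancestor.
\item We replace coordinate arrays by \emph{certificates}, which accept or reject each vector individually, regardless of its position in a stack.
\item We give each stack a \emph{color}, so that the initial stack of a path cannot turn into its final stack. This removes the one remaining special case.
\end{enumerate}
The price is a larger $\poly(d)$ factor, of degree $2^{O(k)}$ instead of $O(k^2)$. This has no effect on Theorem~\ref{thm:main}. We use no lemma of \cite{DLV21}.

\paragraph{Outline.}
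Section~\ref{sec:prelim} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:reduction} and introduces stacks and certificates. Section~\ref{sec:overview} is an informal overview with an example for $k=4$. Section~\ref{sec:all} proves Theorem~\ref{thm:reduction}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $k\ge 2$ is fixed, and hidden constants and degrees of polynomials may depend on $k$. We write $[d]=\{1,\dots,d\}$.

\paragraph{$k$-OV.}
Binary vectors are \emph{orthogonal} if there is no coordinate in which all of them equal $1$. An instance of $k$-OV is a set $A\subseteq\{0,1\}^d$ of $n$ vectors. A \emph{solution} is an orthogonal tuple $a_1,\dots,a_k\in A$, with repetitions allowed.

SETH asserts that for every $\gamma>0$ there is a $w$ such that satisfiability of width-$w$ CNF formulas on $N$ variables cannot be decided in time $O(2^{(1-\gamma)N})$. It implies that $k$-OV has no $O(n^{k-\delta}\poly(d))$-time algorithm for any $\delta>0$ \cite{Wil05}. We recall the reason. Split the variables into $k$ nearly equal blocks, and create a vector for each assignment to each block. The vector has one coordinate per clause, which is $0$ exactly when the assignment satisfies that clause. It has $k$ more coordinates, the $j$th of which is $0$ exactly when the assignment is to block $j$. A solution must use every block once, so a solution exists if and only if the formula is satisfiable. Here $n=O(2^{N/k})$ and $d=\poly(N)$.

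\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:reduction}]
Suppose that the algorithm exists. We may assume $\delta\le 1/(k-1)$. Given a $k$-OV instance, build $G$. If $G$ is disconnected, the instance has a solution. Otherwise, run the algorithm on $G$. Its output is at most $k$ in the No case, and at least $(2k-1)/(2-\frac1k-\eps)>k$ in the Yes case. Since $m=O(n^{k-1}\poly(d))$, this solves $k$-OV in time $O(n^{k-(k-1)\delta}\poly(d))$, contradicting SETH.
\end{proof}

\paragraph{Stacks.}
A \emph{stack} is a possibly empty sequence of vectors from $A$, listed from bottom to top. To \emph{pop} a nonempty stack is to remove its last vector.

\paragraph{Certificates.}
A certificate is a short description of a set of vectors that contains no solution.

\begin{definition}[Certificate]
A \emph{certificate} is a pair $x=(C,P)$, where $C\subseteq[d]$ has at most $4^k$ elements and $P\subseteq\{0,1\}^C$ is a set of patterns, any $k$ of which (repetitions allowed) have a common $1$. It \emph{accepts} a vector $a$ if the restriction $a|_C$ belongs to $P$.
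\end{definition}

There are $O(d^{4^k})$ choices of $C$ and $O(1)$ choices of $P$ for each, so there are $\poly(d)$ certificates.

\begin{lemma}
\label{lem:cert}
\leavevmode
\begin{enumerate}
\item[(a)] If one certificate accepts each of $a_1,\dots,a_k$, then $a_1,\dots,a_k$ are not orthogonal.
\item[(b)] If $A$ has no solution and $U\subseteq A$ has at most $2k$ vectors, then some certificate accepts every vector of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the restrictions of $a_1,\dots,a_k$ to $C$ lie in $P$, so they have a common $1$. For (b), choose for each nonempty $Q\subseteq U$ with $|Q|\le k$ a coordinate in which all vectors of $Q$ equal $1$. Let $C$ be the set of chosen coordinates, so that $|C|\le 2^{2k}$, and let $P=\{u|_C:u\in U\}$. Any $k$ patterns of $P$ come from one such $Q$, and so have a common $1$.
\end{proof}

\section{Overview of the reduction}
\label{sec:overview}

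\paragraph{The basic setup.}
Consider the graph on words of length $k-1$ in which every word of length $k$ joins its two subwords of length $k-1$. To walk from a word $H$ to a word $H'$ in $k$ steps, write them side by side with one extra symbol between them, and slide a window across. We do the same with trees in place of words, and with a certificate as the extra symbol. A tree has stacks at its leaves and certificates at its internal nodes. We write $\join{L}{x}{R}$ for the tree with subtrees $L,R$ and with the certificate $x$ at its root.

\paragraph{No case.}
Take $k=4$, $H=\join{(a)}{x}{(b)}$ and $H'=(c_1,c_2,c_3)$, ignoring colors. Choose a certificate $z$ that accepts all five vectors. The path from $H$ to $H'$ is
\[
H\;-\;\join{\join{()}{x}{(b)}}{z}{()}\;-\;\join{(b)}{z}{(c_1)}\;-\;\join{()}{z}{(c_1,c_2)}\;-\;H'.
\]
The old certificate $x$ never has to accept a vector of $H'$, because those vectors are never below it. This matters, since we have no control over the certificates in $H$ and $H'$.

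\paragraph{Yes case.}
Let $a_1,\dots,a_k$ be orthogonal, and consider a path of length at most $2k-2$ from the stack $(a_1,\dots,a_{k-1})$ to the stack $(a_k,\dots,a_2)$. Stacks are popped from the top, so the path is too short to destroy the first stack before creating the second. At some moment the two stacks therefore have a lowest common ancestor. This node enters the tree at one end and leaves at the other, so it lives for at least $k-1$ steps. That is long enough for its certificate to meet all of $a_1,\dots,a_k$, which is impossible.

\section{The main theorem for general $k$}
\label{sec:all}

We now prove Theorem~\ref{thm:reduction}. Fix an instance $A\subseteq\{0,1\}^d$ with $|A|=n$.

\subsection{Configurations}

\begin{definition}[Configuration]
\label{def:conf}
A \emph{configuration} is one of the following.
\begin{itemize}
\item A \emph{leaf}: a stack together with a color, red or blue. Its \emph{size} is the length of the stack.
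\item A triple $\join{L}{x}{R}$, where $L$ and $R$ are configurations and $x$ is a certificate that accepts every vector stored in $L$ or $R$. Its \emph{size} is $|L|+1+|R|$, where $|\cdot|$ denotes size.
\end{itemize}
\end{definition}

We view a configuration as an ordered binary tree. Its size is its number of \emph{items}, where an item is an internal node or an entry of a stack. A configuration of size $0$ is a leaf with an empty stack, which we call an \emph{empty leaf}.

\begin{definition}[Deletions]
\label{def:del}
The \emph{left deletion} $\lambda$ and the \emph{right deletion} $\rho$ act on configurations of positive size. On a leaf, both pop the stack and keep the color. On a triple,
\[
\lambda\join{L}{x}{R}=\begin{cases}\join{\lambda L}{x}{R}&\text{if }|L|>0,\\ R&\text{if }|L|=0,\end{cases}
\qquad
\rho\join{L}{x}{R}=\begin{cases}\join{L}{x}{\rho R}&\text{if }|R|>0,\\ L&\text{if }|R|=0.\end{cases}
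\]
\end{definition}

A deletion removes exactly one item and puts no new vector below any certificate. Its result is therefore a configuration whose size is smaller by one.

\subsection{Defining the graph $G$}

The vertices of $G$ are the configurations of size $k-1$. For every configuration $W$ of size $k$ that is not a leaf, $G$ has the undirected edge
\[
\{\lambda W,\ \rho W\}.
\]
Loops and repeated edges are discarded.

\paragraph{Runtime analysis.}
A vertex stores at most $k-1$ vectors. So does each $W$ above, because at least one of its $k$ items is an internal node. In both cases there are $O(1)$ choices for the shape of the tree, the colors and the stack lengths, at most $n^{k-1}$ choices for the vectors, and $O(d^{k4^k})$ choices for the at most $k$ certificates. We list all choices, keep those that satisfy Definition~\ref{def:conf}, and find the endpoints of the edges by sorting. As $\log_2 n\le d$, this takes $O(n^{k-1}\poly(d))$ time.

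\subsection{Properties of deletions}

Order the nodes of a configuration as they appear in its bracket expression, with each internal node at the position of its certificate. The \emph{left side} of an internal node $e$ is everything before $e$ in the \emph{whole} configuration, and its \emph{right side} is everything after $e$.

\begin{lemma}
\label{lem:del}
Every deletion has the following properties.
\begin{enumerate}
\item[(a)] The surviving nodes keep their colors, certificates, left-to-right order and ancestor relations.
\item[(b)] A leaf with a nonempty stack survives, and loses at most its top vector.
\item[(c)] If an internal node $e$ is removed, then one side of $e$ consists of a single empty leaf, and that leaf is removed too.
\end{enumerate}
\end{lemma}
\begin{proof}
Unwinding Definition~\ref{def:del}, we see that $\lambda$ acts at the leftmost leaf. If this leaf is nonempty, its stack is popped. Otherwise the leaf and its parent, which are the first two nodes in the order, are removed, and the sibling subtree takes the parent's place. This gives all three statements for $\lambda$, and $\rho$ is its mirror image.
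\end{proof}

\subsection{No case}

Suppose that $A$ has no solution, and let $H$ and $H'$ be any two vertices. Together they store at most $2k-2$ vectors, so by Lemma~\ref{lem:cert}(b) some certificate $z$ accepts all of these vectors. For $i=1,\dots,k$, let
\[
W_i=\join{\lambda^{i-1}H}{z}{\rho^{k-i}H'}.
\]
The two subtrees of $W_i$ have sizes $k-i$ and $i-1$, and they store only vectors of $H$ and $H'$. Hence $W_i$ is a configuration of size $k$ that is not a leaf, so $\rho W_i$ and $\lambda W_i$ are equal or adjacent in $G$. By Definition~\ref{def:del},
\[
\rho W_1=H,\qquad
\lambda W_i=\join{\lambda^{i}H}{z}{\rho^{k-i}H'}=\rho W_{i+1}\quad(1\le i<k),\qquad
\lambda W_k=H'.
\]
Thus $H$ and $H'$ are at distance at most $k$.

\subsection{Yes case}

Suppose that $a_1,\dots,a_k\in A$ are orthogonal. Let $H$ be the red leaf with stack $(a_1,\dots,a_{k-1})$, and let $H'$ be the blue leaf with stack $(a_k,a_{k-1},\dots,a_2)$. Assume for contradiction that $G$ has a path $H=H_0,H_1,\dots,H_r=H'$ with $r\le 2k-2$. For each $i\in[r]$, fix a configuration $W_i$ of size $k$ with $\{\lambda W_i,\rho W_i\}=\{H_{i-1},H_i\}$. In the sequence
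\[
H_0,\ W_1,\ H_1,\ W_2,\ \dots,\ W_r,\ H_r,
\]
each $H_i$ arises from each of its neighbors by one deletion, which identifies the nodes of $H_i$ with the surviving nodes of that neighbor. We follow nodes along the sequence through these identifications. Each node then exists during one contiguous stretch of the sequence, and Lemma~\ref{lem:del}(a) applies throughout that stretch.

Let $v$ be the only node of $H_0$ and $v'$ the only node of $H_r$. They are different nodes, since they have different colors.

\begin{claim}
\label{cl:stacks}
We have $r\ge k$, and the following hold.
\begin{enumerate}
\item[(a)] The leaf $v$ exists from $H_0$ through $H_{k-1}$. For $1\le i\le k-1$, its stack in $W_i$ begins with $a_1,\dots,a_{k-i}$.
\item[(b)] The leaf $v'$ exists from $H_{k-1}$ through $H_r$. For $k\le i\le r$, its stack in $W_i$ begins with $a_k,\dots,a_{2k-i}$.
\end{enumerate}
\end{claim}
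\begin{proof}
Nothing is removed in passing from $H_{i-1}$ to $W_i$, and one deletion leads from $W_i$ to $H_i$. Apply Lemma~\ref{lem:del}(b) for $i=1,\dots,\min(r,k-1)$ in turn. In $W_i$, the leaf $v$ has been popped at most $i-1$ times, so it retains its bottom $k-i\ge1$ vectors and survives into $H_i$. Since $H_r$ does not contain $v$, we get $r\ge k$, and (a) follows.

For (b), read the sequence backwards, for $i=r,\dots,k$. In $W_i$, the leaf $v'$ has been popped at most $r-i\le 2k-2-i$ times, so it retains its bottom $i-k+1\ge 1$ vectors and survives into $H_{i-1}$.
\end{proof}

In particular, $v$ and $v'$ are both leaves of $H_{k-1}$. Let $e$ be their lowest common ancestor there, and let $x$ be its certificate. The two leaves lie on opposite sides of $e$. Mirroring all configurations if necessary, we may assume that $v$ is on the left and $v'$ is on the right. By Lemma~\ref{lem:del}(a), whenever $e$ and one of these leaves both exist, the leaf is a descendant of $e$ and lies on that same side.

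Neither $H_0$ nor $H_r$ has an internal node. So the first and last configurations containing $e$ are some $W_s$ and $W_t$, with $1\le s\le k-1$ and $k\le t\le r$.

\begin{claim}
\label{cl:life}
$t-s\ge k-1$.
\end{claim}
\begin{proof}
For $s\le i\le t$, let $\ell_i$ be the number of items on the left side of $e$ in $W_i$. The deletion from $W_s$ to $H_{s-1}$ removes $e$. By Claim~\ref{cl:stacks}(a) it does not remove $v$, which is on the left side of $e$. By Lemma~\ref{lem:del}(c), the right side of $e$ in $W_s$ is therefore a single empty leaf, and $\ell_s=k-1$. Likewise, the deletion from $W_t$ to $H_t$ removes $e$ but not $v'$, which is on the right side, so $\ell_t=0$. Between $W_i$ and $W_{i+1}$ only one item is removed, so $\ell_{i+1}\ge\ell_i-1$. The claim follows.
\end{proof}

In $W_s$ the leaf $v$ is below $e$, so $x$ accepts $a_1,\dots,a_{k-s}$ by Claim~\ref{cl:stacks}(a). In $W_t$ the leaf $v'$ is below $e$, so $x$ accepts $a_{2k-t},\dots,a_k$ by Claim~\ref{cl:stacks}(b). Claim~\ref{cl:life} gives $2k-t\le k-s+1$. Hence $x$ accepts all of $a_1,\dots,a_k$, contradicting Lemma~\ref{lem:cert}(a).

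So $H$ and $H'$ are at distance at least $2k-1$. This proves Theorem~\ref{thm:reduction}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
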